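# Phase separation in a homogeneous shear flow: Phase turnover, bounds on the growth laws and dynamic scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the coarsening of a two-dimensional binary mixture in a homogeneous shear flow, without hydrodynamics, in the sharp-interface limit of the Cahn–Hilliard equation. We prove an inequality that bounds the fraction of fluid changing phase between two times in terms of the domain sizes alone. It holds for every shear rate $\gamma$, composition and system size. It implies that the mean domain length $R_x$ along the flow obeys $\int^\infty dt/R_x=\infty$, provided that there is no long-range order along the flow at finite times. The growth exponent along the flow is therefore at most one, with no scaling hypothesis. If the tilt of the interfaces decays as the inverse strain, the only possible nonnegative exponents are 1 along the flow and 0 across it, the values found numerically by Berthier. A weak form of dynamic scaling gives the bounds $R_\parallel=O(t)$ and $R_\perp=O(\gamma^{-1/3})$ for the two principal axes.

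## I. Introduction

A binary mixture quenched into its coexistence region separates into domains whose size grows as $t^{1/3}$ when transport is diffusive [1]. One half of this law is a theorem: Kohn and Otto showed that, in a time-averaged sense, no solution coarsens faster [2].

Much less is known when the mixture is sheared [3]. Berthier [4] integrated the two-dimensional Cahn–Hilliard equation and found, at his lowest shear rates, that the length, width and tilt of the domains follow

$$R_\parallel\sim t,\qquad R_\perp\sim \text{constant},\qquad \theta\sim 1/\gamma t. \tag{1}$$

A renormalization-group argument gives instead $t^{4/3}$ along the flow and $t^{1/3}$ across it [5]. This leaves four questions. (1) Is there an exact relation between the shape of the domains and the speed at which they can rearrange? (2) Can they lengthen faster than linearly? (3) What limits their width? (4) Which growth laws are compatible with dynamic scaling?

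Existing approaches have not answered them. First, simulations measure effective exponents. Those of Ref. [4] range from 1.0 to 1.35 along the flow. Later work reports a transverse exponent that depends on the shear regime [6], and concludes that much larger systems are needed [7].

Second, the analytical predictions rest on approximations. Ref. [5] assumes scaling. The large-$n$ model and a related closure give exponents $5/4$ and $1/4$ [8]. The Ohta–Jasnow–Kawasaki approximation gives Eq. (1) up to logarithms, but for a nonconserved field [9]. The theory of sheared interfaces keeps both scenarios open [10].

Third, the rigorous methods concern other regimes. The argument of Ref. [2] uses a single length and a decreasing energy, and shear destroys both. Ref. [11] proves convergence to a one-dimensional pattern, but in a fixed box, under strong shear and for well-prepared data.

Here we answer these questions by upper bounds, proved for the sharp-interface model. The main results are Theorems 1 and 2, which assume nothing about the morphology. The idea is that nearly flat interfaces exchange almost no mass, so that a pattern of very long domains is passively advected. It then cannot lose its dependence on the coordinate along the flow, as it must in order to lengthen.

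Section II defines the model. Section III bounds the diffusive flux in an arbitrary configuration. Section IV derives the growth bounds, and Section V adds dynamic scaling. Section VI compares the results with earlier work and states their limits.

## II. Model and definitions

When the domains are much wider than the interfaces, the Cahn–Hilliard equation reduces to the Mullins–Sekerka problem [1,12], which we take as our model. The order parameter takes the values $\phi=\pm1$ on the two sides of an interface $\Sigma$, and

$$\partial_t\phi+\gamma y\,\partial_x\phi=\nabla^2\mu . \tag{2}$$

The chemical potential $\mu$ is continuous, is harmonic away from $\Sigma$, and equals the curvature on $\Sigma$. Explicitly, let $\sigma$ be the arclength and $\boldsymbol\tau=(\cos\vartheta,\sin\vartheta)$ the tangent, oriented with the $+$ phase on its left. Then

$$\mu=d\vartheta/d\sigma\quad\text{on }\Sigma . \tag{3}$$

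Mobility and surface tension are absorbed in the unit of time. The shear rate $\gamma>0$ then defines one length, $\ell_\gamma=\gamma^{-1/3}$.

As in Ref. [4], the fields are periodic in the sheared frame, in a box of arbitrary size. Brackets denote the average over one period. The notation $X\lesssim Y$ means $X\le cY$ with an absolute constant $c$.

For a unit vector $\mathbf e$, let $R(\mathbf e)$ be the mean distance between successive interfaces along lines of direction $\mathbf e$, so that $1/R(\mathbf e)=\frac12\langle|\mathbf e\cdot\nabla\phi|\rangle$. We use three lengths:

$$R_x=R(\mathbf e_x),\qquad R_\parallel=\max_{\mathbf e}R(\mathbf e),\qquad \frac1{R_\perp}=E=\tfrac12\langle|\nabla\phi|\rangle .$$

Here $E$ is the interface length per unit area. One has $R_\perp\le R_x\le R_\parallel$, and the smallest $R(\mathbf e)$ lies between $R_\perp$ and $\pi R_\perp/2$.

These are the Porod lengths of the two-point function $C(\mathbf r,t)=\langle\phi(\cdot,t)\,\phi(\cdot+\mathbf r,t)\rangle$. Indeed $C(\mathbf 0,t)=1$ and

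$$|C(\mathbf r+a\mathbf e,t)-C(\mathbf r,t)|\le\langle|\phi(\cdot+a\mathbf e)-\phi|\rangle\le 2|a|/R(\mathbf e), \tag{4}$$

with equality to first order in $a$ at $\mathbf r=\mathbf 0$. We also use the correlation length $\Lambda(t)$ along the flow, the smallest $x>0$ with $C(x,0,t)=1/2$. By Eq. (4), $\Lambda\ge R_x/4$. For a strongly off-critical mixture, $1/2$ may be replaced by any level between $\langle\phi\rangle^2$ and 1, which changes only the constants.

Let $D=\langle|\nabla\mu|^2\rangle$. For a smooth evolution, $dE/dt$ equals $-D/2$ plus the integral of $\gamma\tau_x\tau_y$ over the interfaces, per unit area. The latter is at most $\gamma/R_x$. Hence, for $s\le t$,

$$E(t)+\frac12\int_s^tD\,dt'\le W(s,t):=\frac1{R_\perp(s)}+\gamma\int_s^t\frac{dt'}{R_x(t')} . \tag{5}$$

By a *solution* we mean an evolution of finite interface length with three properties:

- For almost every $t$, $\Sigma$ is a smooth curve without self-intersections, with any finite number of components per period, and $\mu$ is as above.
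- Eq. (2) holds in the sense of distributions, and $\phi$ is continuous in time in $L^1$.
- Eq. (5) holds.

Domains may thus vanish, break and merge, as long as these events create no interface length.

## III. A bound on the diffusive flux

This section concerns one smooth periodic configuration, and the shear plays no role.

Fix a smooth radial kernel $K\ge0$ of integral one, supported in the unit disc. A bar denotes convolution with $K_w=w^{-2}K(\cdot/w)$. Fix also a smooth nondecreasing function $F$ with $F(\pm1)=\pm1$ and $F'$ supported in $(-1/2,1/2)$. The field $F(\bar\phi)$ is the pattern seen at resolution $w$, with isolated small droplets erased.

**Proposition.** *For every $w>0$ and every direction $\mathbf e$,*

$$\big\langle F'(\bar\phi)\,|\nabla^2\bar\mu|\big\rangle\lesssim wD+\frac1{w^2R(\mathbf e)} . \tag{6}$$

What matters is that the bound is linear in $D$. The Cauchy–Schwarz inequality would give $\sqrt D$, which Eq. (5) does not control over long times.

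By rotation and rescaling we may take $\mathbf e=\mathbf e_x$ and $w=1$. We may also assume that $\Sigma$ is not empty. Put

$$\zeta=K*\big[F'(\bar\phi)\,\mathrm{sgn}\,\nabla^2\bar\mu\big].$$

This function and its derivatives up to fifth order are $O(1)$. The left side of Eq. (6) is $-\langle\nabla\zeta\cdot\nabla\mu\rangle$, so we must show

$$|\langle\nabla\zeta\cdot\nabla\mu\rangle|\lesssim D+1/R_x . \tag{7}$$

### A. Local geometry of the interfaces

Choose a point $\mathbf r_0$ and take it as the origin. Let $Q_r=(-r,r)^2$, let $\Omega$ be the disc of radius 30, and let $\mu_0$ be the mean of $\mu$ over $\Omega$. Define

$$\delta^2=\int_\Omega|\nabla\mu|^2+\int_{\Sigma\cap\Omega}|\tau_y|\,d\sigma .$$

The average of $\delta^2$ over $\mathbf r_0$ is $|\Omega|(D+1/R_x)$. It therefore suffices to bound local contributions to Eq. (7) by $O(\delta^2)$.

The Poincaré and trace inequalities give

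$$\|\mu-\mu_0\|_{H^1(\Omega)}+\|\mu-\mu_0\|_{L^2(\mathcal A)}\lesssim\delta . \tag{8}$$

Here $\mathcal A$ is any arc within distance 28 of the origin that is a graph of slope at most one over some straight line.

**Lemma 1.** *If $|\bar\phi|<1/2$ at some point of $Q_2$, then $\int_{Q_1}\min(\mu^2,1)\lesssim\delta^2$.*

*Proof.* We may assume that $\delta$ is smaller than any given absolute constant. Each phase occupies an area at least $1/(4\max K)$ in $Q_3$. The heights $y\in(-3,3)$ at which the segment $[-3,3]\times\{y\}$ meets $\Sigma$ form a set of measure at most $\delta^2$. Hence two such segments, at heights $y_1<y_2$, avoid $\Sigma$ and lie in opposite phases.

Let $\mathcal R$ be the rectangle between them. Take a fixed smooth $\eta(x)$ of integral one, supported in $(-3,3)$. Integrate $\eta\phi\,\partial_y\mu$ by parts in $y$. The jumps of $\phi$ contribute $-2\int\eta\mu\tau_x\,d\sigma$, and $\mu\tau_x=d\tau_y/d\sigma$ by Eq. (3). A second integration by parts, along $\Sigma$, gives

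$$\pm\int\eta\,[\mu(x,y_1)+\mu(x,y_2)]\,dx=\int_{\mathcal R}\eta\phi\,\partial_y\mu-2\int_{\Sigma\cap\mathcal R}\eta'\tau_x\tau_y\,d\sigma .$$

There are no boundary terms, since $\Sigma$ can leave $\mathcal R$ only where $\eta=0$. The right side is $O(\delta)$, and the left side is $\pm2\mu_0+O(\delta)$. So $|\mu_0|\lesssim\delta$, and Eq. (8) concludes. ∎

From now on, $\lambda=1/200$.

**Lemma 2.** *There is an absolute constant $\epsilon\in(0,1)$ with the following property. Suppose that $\delta\le\epsilon$, $|\mu_0|\le4\lambda$, and $\Sigma$ meets $Q_5$. Then $|\mu_0|\lesssim\delta$. Moreover, every point of $\Sigma\cap Q_5$ lies on a piece of $\Sigma$ that is a graph $y=h(x)$ over $|x|\le5$, with $|h'|\lesssim\delta$ and $|h'|\le1/20$.*

We call these graphs *sheets*. Distinct sheets are disjoint.

*Proof.* Measure the arclength from a point of $\Sigma\cap Q_5$. As long as $|\sigma|\le20$ and $\vartheta$ has stayed within $\pi/4$ of $\vartheta(0)$, Eq. (8) applies to the arc. With Eq. (3) it gives

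$$|\vartheta(\sigma)-\vartheta(0)-\mu_0\sigma|\lesssim\delta . \tag{9}$$

Since $20|\mu_0|\le0.4$, the angle cannot deviate by $\pi/4$ when $\epsilon$ is small. So Eq. (9) holds for all $|\sigma|\le20$.

Now $\int_{-20}^{20}|\sin\vartheta|\,d\sigma\le\delta^2$. There are thus points $\sigma_1\le-10$ and $\sigma_2\ge10$ where $\vartheta$ is within $O(\delta^2)$ of a multiple of $\pi$. It is the same multiple, because $\vartheta$ varies by less than $\pi/2$. Eq. (9) at these two points gives $|\mu_0|\lesssim\delta$. It then shows that the whole arc has slope $O(\delta)$. ∎

### B. A layer between two interfaces

Fix a smooth function $G$, supported in $[-\lambda,\lambda]$, with $G(\mu)=\mu$ near zero. Fix a smooth $\psi$ of integral one, supported in $Q_1$, and set

$$m=\psi\,G(\mu).$$

Assume the hypotheses of Lemma 2. Then $|m|\lesssim1$ and $\|\nabla m\|_{L^2}\lesssim\delta$. Also $\int|m|\,dx\lesssim\delta$ along any graph of slope at most one.

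Consider a layer $U=\{|x|<4,\ h_1(x)<y<h_2(x)\}\subset Q_5$, where each $h_i$ is a sheet or one of the lines $y=\pm3$. Put

$$d=h_2(0)-h_1(0),\qquad n=\int_{-4}^4(|h_1'|+|h_2'|)\,dx .$$

**Lemma 3.** *Let $v\in H^1(U)$ vanish on both boundary curves, with $|v|\lesssim1$ and $\nabla^2v=g$ in $U$. Suppose that $g$ is smooth on the strip $|x|\le4$, with $\|g\|_{C^3}\lesssim1$. Then*

$$J_U:=\int_U(gm+\nabla v\cdot\nabla m)\qquad\text{satisfies}\qquad|J_U|\lesssim n+d\,\delta^2 .$$

The constant does not depend on how thin the layer is.

*Proof.* Write $\|\cdot\|_r$ for the $L^2$ norm over the part $|x|<r$ of a layer of maximal thickness $d_*\le10$. If a function $f$ vanishes on both boundary curves and $|\nabla^2f|\lesssim1$, then for fixed $r'<r$,

$$\|f\|_r\le d_*\|\nabla f\|_r,\qquad\|\nabla f\|_{r'}\lesssim\|f\|_r+d_*^{3/2}. \tag{10}$$

The first bound is the Poincaré inequality on vertical segments. For the second, multiply $\nabla^2f$ by $\chi^2f$, with $\chi(x)$ a cutoff, integrate by parts, and apply the vertical Poincaré inequality to $\chi f$. Starting from $\|v\|_4\lesssim d_*^{1/2}$ and using Eq. (10) twice, we get $\|\nabla v\|_3\lesssim d_*$.

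The thickness $h_2-h_1$ differs from $d$ by at most $n$. If $d\le2n$, then $d_*\le3n$ and $|J_U|\lesssim d_*+d_*\delta\lesssim n$. We therefore assume $d>2n$.

*Flattening.* Put $j(x)=(h_2-h_1)/d$, so that $|j-1|\le n/d<1/2$. Map the rectangle $S=(-3,3)\times(0,d)$ into $U$ by $y=h_1(x)+zj(x)$, and mark transported functions with a tilde. Then

$$J_U=\int_S\big(j\tilde g\,\tilde m+\mathsf B\nabla\tilde v\cdot\nabla\tilde m\big),\qquad
\mathsf B=\begin{pmatrix}j&-p\\-p&(1+p^2)/j\end{pmatrix},$$

where $p=(1-z/d)h_1'+(z/d)h_2'=O(\delta)$. Let $g_0(x,z)=g(x,h_1(0)+z)$ and $\omega=\delta+n/d$. We have

$$|\mathsf B-\mathsf I|+|j\tilde g-g_0|\lesssim\omega .$$

Let $v_0$ solve $\nabla^2v_0=g_0$ in $S$, with the same boundary values as $\tilde v$. Testing both equations with $e=v_0-\tilde v$ gives

$$\int_S|\nabla e|^2=\int_S(j\tilde g-g_0)\,e+\int_S(\mathsf B-\mathsf I)\nabla\tilde v\cdot\nabla e .$$

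Hence $\|\nabla e\|_3\lesssim\omega d$ and $\|\nabla v_0\|_3\lesssim d$. The curves of constant $z$ have small slope, so $\int_S|\tilde m|\lesssim d\,\delta$. Replacing $j\tilde g$, $\mathsf B$ and $\tilde v$ by $g_0$, $\mathsf I$ and $v_0$ thus changes $J_U$ by $O(\omega d\,\delta)$. Green's formula then yields

$$J_U=\int\big[q_2\,m(x,h_2)-q_1\,m(x,h_1)\big]dx+O(n+d\,\delta^2), \tag{11}$$

where $q_1(x)=\partial_zv_0(x,0)$ and $q_2(x)=\partial_zv_0(x,d)$.

*The flat problem.* The derivatives $\partial_x^kv_0$ vanish at $z=0$ and $z=d$, and have bounded Laplacian for $k\le3$. Applying Eq. (10) to them in turn gives $\|\partial_x^kv_0\|_2\lesssim d$ for $1\le k\le4$. Since $v_0$ vanishes on both sides,

$$q_1=-\int_0^d\Big(1-\frac zd\Big)(g_0-\partial_x^2v_0)\,dz,\qquad q_2=\int_0^d\frac zd\,(g_0-\partial_x^2v_0)\,dz .$$

So $\|q_i\|_{H^2(-2,2)}\lesssim d$, and therefore $|q_i|+|q_i'|\lesssim d$.

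*The boundary terms.* On the lines $y=\pm3$ we have $m=0$. On a sheet, $G(\mu)=\mu+O(\mu^2)$, and by Eq. (8) the quadratic part contributes $O(d\,\delta^2)$ to Eq. (11). The linear part is an exact derivative,

$$\mu=\pm\frac{d}{dx}\frac{h_i'}{\sqrt{1+h_i'^2}} .$$

Integrating by parts against $q_i(x)\,\psi(x,h_i(x))$ bounds its contribution by $O(dn)=O(n)$. ∎

### C. Proof of the Proposition

Let $u$ be the periodic function that is harmonic away from $\Sigma$ and equals $\zeta$ on $\Sigma$. Put $v=\zeta-u$. The maximum principle gives $|u|+|v|\lesssim1$, however far apart the interfaces are. We split

$$\langle\nabla\zeta\cdot\nabla\mu\rangle=\langle[1-G'(\mu)]\nabla\zeta\cdot\nabla\mu\rangle+\langle G'(\mu)\nabla v\cdot\nabla\mu\rangle+\langle\nabla u\cdot\nabla G(\mu)\rangle .$$

In the first term, $|1-G'(\mu)|\lesssim\min(|\mu|,1)$. If $\zeta$ does not vanish identically in $Q_1$, then Lemma 1 applies. The integral of this term over $Q_1$ is thus always $O(\delta^2)$, as required.

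For the second term, note that $vG'(\mu)$ vanishes on $\Sigma$ and that $\mu$ is harmonic elsewhere. So $\langle\nabla[vG'(\mu)]\cdot\nabla\mu\rangle=0$, and the term equals $-\langle vG''(\mu)|\nabla\mu|^2\rangle=O(D)$.

The third term is the average over $\mathbf r_0$ of

$$J=\int\nabla u\cdot\nabla m ,$$

because $\int\psi=1$ and $\int\nabla\psi=0$. It remains to show that $|J|\lesssim\delta^2$. There are two cases.

*Case 1: $\delta>\epsilon$ or $|\mu_0|>4\lambda$.* Let $H$ be a smooth function equal to 1 on $[-\lambda,\lambda]$ and supported in $[-2\lambda,2\lambda]$. Let $\psi_1$ be a cutoff equal to 1 on $Q_1$ and supported in $Q_2$. Put $\rho=\psi_1H(\mu)$. Then

$$\|m\|_{H^1}+\|\rho\|_{H^1}\lesssim\delta .$$

If $\delta>\epsilon$, this holds because the left side is $O(1+\delta)$. If $|\mu_0|>4\lambda$, it follows from $|G(\mu)|+|H(\mu)|\lesssim|\mu-\mu_0|$ and Eq. (8).

The function $\rho^2v$ vanishes on $\Sigma$, so $\int\nabla u\cdot\nabla(\rho^2v)=0$. Expanding, with $\nabla v=\nabla\zeta-\nabla u$, gives

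$$\|\rho\nabla u\|_{L^2}\le\|\rho\nabla\zeta\|_{L^2}+2\|v\nabla\rho\|_{L^2}\lesssim\delta .$$

Since $\rho=1$ wherever $\nabla m\ne0$, we obtain $|J|\lesssim\delta^2$.

*Case 2: $\delta\le\epsilon$ and $|\mu_0|\le4\lambda$.* If $\Sigma$ misses $Q_5$, then $u$ is harmonic there and $J=0$. Otherwise Lemma 2 applies. With $g=\nabla^2\zeta$, we have $\nabla^2v=g$ away from $\Sigma$, and

$$J=-\int(gm+\nabla v\cdot\nabla m).$$

We enclose $Q_1$ between an upper and a lower curve. If $\Sigma$ meets the band $(-5,5)\times(2,4)$, the upper curve is a sheet through that band. It stays within $3/2<y<9/2$.

If $\Sigma$ misses the band, the upper curve is the line $y=3$. We then multiply $v$ by a cutoff in $y$, equal to 1 for $y\le5/2$ and to 0 for $y\ge3$, and modify $g$ accordingly. This does not change $J$. The bound $\|g\|_{C^3}\lesssim1$ survives for $|x|\le4$, because $u$ is bounded and harmonic in the band. The lower curve is chosen in the same way.

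The sheets divide the enclosed region into layers to which Lemma 3 applies. Their thicknesses $d$ add up to at most 9. Each sheet bounds at most two layers, and $|h'|\,dx=|\tau_y|\,d\sigma$, so the numbers $n$ add up to at most $2\delta^2$. Summing gives $|J|\lesssim\delta^2$, whatever the number of layers. This proves Eq. (7) and the Proposition. ∎

## IV. Anisotropic growth of the domains under shear

### A. The turnover inequality

Let $\Phi(x,y,t)=\phi(x+\gamma ty,y,t)$ be the phase carried by a fluid particle. The fraction of the fluid whose phases at times $s$ and $t$ differ is

$$P(s,t)=\tfrac12\langle|\Phi(t)-\Phi(s)|\rangle .$$

**Theorem 1.** *There is an absolute constant $A$ such that every solution satisfies, for all $s\le t$,*

$$P(s,t)^3\le A\left(\int_s^t\frac{dt'}{R_\parallel(t')}\right)\left(\frac1{R_\perp(s)}+\gamma\int_s^t\frac{dt'}{R_x(t')}\right)^2 . \tag{12}$$

*Proof.* Convolving Eq. (2) with $K_w$ gives

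$$(\partial_t+\gamma y\partial_x)\bar\phi=\nabla^2\bar\mu+\gamma\,(yK_w)*\partial_x\phi .$$

The mean absolute value of the last term is at most $2\gamma w/R_x$. Apply the Proposition at each time, with $\mathbf e$ the direction that realizes $R_\parallel$. This gives

$$\big\langle|(\partial_t+\gamma y\partial_x)F(\bar\phi)|\big\rangle\lesssim wD+\frac1{w^2R_\parallel}+\frac{\gamma w}{R_x}.$$

Since $F(\phi)=\phi$, we also have $\langle|F(\bar\phi)-\phi|\rangle\lesssim\langle|\bar\phi-\phi|\rangle\le2wE$.

Integrate along the fluid trajectories from $s$ to $t$, and use Eq. (5). With $I_\parallel=\int_s^tdt'/R_\parallel$, we find for every $w>0$

$$P(s,t)\lesssim w\,W(s,t)+I_\parallel/w^2 .$$

Choose $w^3=I_\parallel/W$, or let $w\to0$ if $I_\parallel=0$. ∎

The proof also covers $\gamma=0$. For domains of one size $R$ it gives $P^3\lesssim(t-s)/R^3$, which is the Lifshitz–Slyozov time scale bounded in Ref. [2].

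Let $\Pi(s,t)$ be the cube root of the right side of Eq. (12). Replacing $\Phi(s)$ by $\Phi(t)$ in the two factors of the correlation function gives

$$|C(x+\gamma(t-s)y,\,y,\,t)-C(x,y,s)|\le4\,\Pi(s,t). \tag{13}$$

The whole two-point function is thus passively sheared for as long as $\Pi$ is small.

Growth exponents refer to an *infinite system*. By this we mean a sequence of solutions in growing boxes, along which $C$ and the three inverse lengths converge at each time. Eq. (5) gives $E(t)\le E(0)e^{\gamma t}$, so the time integrals converge as well. Eqs. (4) and (13) and the bound $E(t)\le W(s,t)$ pass to the limit, and we use nothing else below.

### B. Growth law along the flow

**Theorem 2.** *There is an absolute constant $a>0$ with the following property. Let $\Lambda(s)$ be finite, and put $\ell=\min(R_\perp(s),\ell_\gamma)$. Then*

$$\int_s^{s+8a\ell^2\Lambda(s)}\frac{dt}{R_x(t)}\ge a\ell^2 . \tag{14}$$

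*If $\Lambda(s)$ is finite at every time, then*

$$\int_0^\infty\frac{dt}{R_x(t)}=\infty . \tag{15}$$

*Proof.* Choose $a$ with $Aa(1+a)^2\le16^{-3}$. Consider the times $t\ge s$ for which $\int_s^tdt'/R_x\le a\ell^2$. For these, $I_\parallel\le a\ell^2$. Also $W\le(1+a)/\ell$, since $\gamma\ell^3\le1$. Hence $\Pi\le1/16$.

Eq. (13) with $y=0$ now gives $C(\Lambda(s),0,t)\le3/4$. By Eq. (4),

$$R_x(t)\le8\Lambda(s). \tag{16}$$

The integral therefore grows at a rate at least $1/(8\Lambda(s))$ until it reaches $a\ell^2$. This is Eq. (14).

Suppose that the integral in Eq. (15) converges. Then $E$ is bounded by Eq. (5), so $\ell$ is bounded below uniformly in $s$. But the left side of Eq. (14) tends to zero as $s\to\infty$, which is a contradiction. ∎

The hypothesis says only that an infinite system has no long-range order along the flow at any finite time. It is needed to define a growing correlation length at all. It cannot be dropped, since flat lamellae parallel to the flow are stationary.

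If $R_x\sim t^{\alpha_x}$, then Eq. (15) gives

$$\alpha_x\le1 . \tag{17}$$

Even $R_x\sim t(\ln t)^{1+\beta}$ with $\beta>0$ is excluded. No assumption was made on the shape of the domains, on their size distribution or on monotonic growth.

### C. The mean orientation

The ratio $\bar\theta=R_\perp/R_x$ is the average of $|\sin\vartheta|$ over the interfaces, so it measures their misalignment with the flow. Ref. [4] found that the domain tilt is inversely proportional to the strain at every shear rate studied. The exponents of Ref. [5] also give $\bar\theta\propto1/t$.

Suppose that $\bar\theta=O(1/t)$. Then Eq. (15) implies

$$\int^\infty\frac{dt}{t\,R_\perp(t)}=\infty .$$

For $R_\perp\sim t^{\alpha_\perp}$, this forces $\alpha_\perp\le0$. A negative exponent would eventually make the domains thinner than the physical interfaces. For $\bar\theta\propto1/t$, the only possibility with $\alpha_\perp\ge0$ is

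$$\alpha_x=1,\qquad\alpha_\perp=0 . \tag{18}$$

The orientation law alone thus selects the two exponents of Eq. (1).

## V. Dynamic scaling

We now look for bounds at each time, including one on the major axis $R_\parallel$. Call the growth *regular* after $t_0$ if, for some $M\ge1$, each of $R_\perp$, $R_x$ and $R_\parallel$ is finite and satisfies $R(t)\ge R(s)/M$ for $t\ge s\ge t_0$. This allows bounded oscillations, such as those reported in Ref. [5]. Below, $A_M$ denotes constants depending only on $M$.

**Theorem 3.** *If the growth is regular and $\Lambda$ is finite after $t_0$, then at all these times*

$$\gamma R_\perp^3R_\parallel R_x^2\le A_M\Lambda^3 . \tag{19}$$

*If in addition $\Lambda\le MR_x$, then*

$$R_\perp\le A_M\ell_\gamma,\qquad R_\parallel\le A_M\Big(\frac{\ell_\gamma}{R_\perp}\Big)^3R_x,\qquad R_x(t)\le A_M\Big[R_x(t_0)+\frac t{R_\perp(t_0)^2}\Big]. \tag{20}$$

*In particular, $R_\parallel=O(t)$.*

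*Proof.* Fix $s\ge t_0$. Lengths without an argument are taken at time $s$. Put

$$y=\frac{R_\perp}{8(1+M)},\qquad t=s+\frac{\Lambda}{\gamma y}.$$

Eq. (4) gives $C(0,y,t)\ge1-2My/R_\perp$ and $C(-\Lambda,y,s)\le\frac12+2y/R_\perp$. These two values differ by at least $1/4$. By Eq. (13), $\Pi(s,t)\ge1/16$.

On the other hand, regularity and $\Lambda\ge R_x/4$ give

$$I_\parallel\le\frac{A_M\Lambda}{\gamma R_\perp R_\parallel},\qquad W\le\frac{A_M\Lambda}{R_\perp R_x}.$$

Inserting these in $\Pi^3=AI_\parallel W^2$ proves Eq. (19). The first two bounds of Eq. (20) follow from $\Lambda\le MR_x$ and $R_x\le R_\parallel$.

For the third, note that the length $\ell(s)$ of Theorem 2 is now at least $R_\perp(t_0)/A_M$. Put $s_0=t_0$, and define $s_{k+1}$ by $\int_{s_k}^{s_{k+1}}dt/R_x=a\ell(s_k)^2$. Regularity gives

$$R_x(s_k)\le A_M\,(s_{k+1}-s_k)/R_\perp(t_0)^2 .$$

Since $R_x$ is bounded below, $s_k\to\infty$. On $[s_k,s_{k+1}]$, Eq. (16) gives $R_x(t)\le8MR_x(s_k)$. This settles the case $k=0$. For $k\ge1$,

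$$R_x(t)\le64M^2R_x(s_{k-1})\le A_M\,t/R_\perp(t_0)^2 .\qquad\blacksquare$$

The condition $\Lambda\le MR_x$ says that there is one length scale along the flow. It follows from dynamic scaling in either the fixed frame [5] or the rotating frame [4,9], provided that the scaling function describes the Porod region too. No collapse of $C$ is required.

Without this condition, suppose that all four lengths follow power laws with nonnegative exponents. Eq. (19) and $R_x\le R_\parallel$ then give

$$\alpha_\perp\le\alpha_\Lambda-\alpha_x .$$

The domains can thicken as a power of time only if the two lengths along the flow separate at least as fast. By Eq. (17), a superlinear correlation length likewise requires $\alpha_\Lambda>\alpha_x$. Either behavior is a breakdown of scaling.

## VI. Discussion

For the sharp-interface model in two dimensions, the four questions of the Introduction have the following answers.

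1. The rearrangement of any pattern is limited by Eq. (12), uniformly in the system size.
2. The mean length along the flow cannot grow as a power of time larger than one.
3. For regular growth, the width is at most of order $\gamma^{-1/3}\Lambda/R_x$.
4. With regular growth and one length along the flow, $R_\parallel=O(t)$ and $R_\perp=O(\gamma^{-1/3})$. If the width saturates at this scale, then $R_\parallel=O(\gamma^{2/3}t)$.

The exponents measured by Berthier [4] are therefore the largest allowed. The width $\gamma^{-1/3}$ agrees with his observation that weaker shear leaves wider domains. His heuristic argument, a balance between advection and curvature on a single ellipse, is the closest earlier reasoning. The bounds above need no assumption on the shape.

The exponent $4/3$ of Ref. [5] cannot be asymptotic in a scaling regime of this model. Neither can the value $5/4$ [8]. This does not contradict the large-$n$ solution itself, which describes a field without interfaces.

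Several ingredients of the proof come from earlier work. Bounding coarsening by an energy balance and a static inequality is the strategy of Ref. [2]. Estimating the mean chemical potential from the weak Gibbs–Thomson relation, as in Lemma 1, is standard [13]. Lemma 2 is an elementary planar case of the regularity theory for surfaces whose curvature is a Sobolev function [14]. Duality in $L^1$ has been used for the relaxation of a single interface to a plane [15]. To our knowledge, the flux bound (6) and its consequences (12) and (15) are new.

The results have three limits. First, they are upper bounds. We do not prove that growth never stops, nor derive the elliptic shape or the orientation law. Second, they apply to every solution in the class of Section II, but we do not prove that such solutions exist through all topological changes, or that the infinite-system limit exists. Third, we do not prove them for the Cahn–Hilliard equation at a fixed interface width. In microscopic units, the sharp-interface description requires $1\ll R_\perp\ll\gamma^{-1/2}$, which holds at $R_\perp\sim\gamma^{-1/3}$ for weak shear. A finite width also adds an exponentially small attraction between parallel interfaces, which may produce logarithmic thickening at extremely long times.

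Finally, the argument is specific to two dimensions. In three dimensions, cylinders parallel to the flow have $1/R_\parallel=0$ and still coarsen like an unsheared planar mixture, so Theorem 1 fails. Finding the corresponding bounds there, and including hydrodynamics, remain open problems.
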